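\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\prn}{\,prn\,}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inndiag}{Inndiag}
\DeclareMathOperator{\Syl}{Syl}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}

\title{A pronormality criterion for subgroups of odd index\\ in arbitrary finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when a subgroup $H$ of odd index in an arbitrary finite group $G$ is pronormal. This happens if and only if $L=L'N_L(H)$ for every subgroup $L$ containing $H$. It also happens if and only if $|N_G(H):H|$ equals an invariant $z(H,G)$ which is multiplicative along normal series. The result extends Peng's theorem on solvable groups, and it fails if the prime $2$ is replaced by $3$. We deduce that pronormality of a subgroup of odd index in a permutation group can be decided in polynomial time. This answers, for all finite groups, two questions that Maslova and Revin asked for products of symplectic groups. We also reduce their problem on direct products of simple groups to the simple factors.
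\end{abstract}

\section*{Introduction}

Following P.~Hall, one calls a subgroup $H$ of a group $G$ \emph{pronormal} if, for each $g\in G$, some element of $\langle H,H^g\rangle$ conjugates $H$ to $H^g$.

All groups in this paper are finite. We say that $G$ has \emph{property $(*)$} if all its subgroups of odd index are pronormal.

Vdovin and Revin \cite{VR} conjectured that every simple group has property $(*)$. Kondrat'ev, Maslova and Revin proved this for most families \cite{KMR1} and for the groups $PSp_{2^w}(q)$ \cite{KMR3}, and disproved it for many other symplectic groups \cite{KMR2,KMR3}. The symplectic and exceptional groups with property $(*)$ were then listed in \cite{KMR4,KMR5}. Nonpronormal subgroups of odd index in linear and unitary groups were constructed in \cite{GMR2}.

These results treat all subgroups of odd index of a simple group at once. The question behind them concerns a single subgroup of an arbitrary group (see \cite{Surv,MR}).

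\begin{problem}\label{P1}
Given a group $G$ and a subgroup $H$ of odd index, decide whether $H$ is pronormal in $G$.
\end{problem}

Criteria are known for supplements to abelian normal subgroups \cite{KMR2}, for certain extensions of groups with property $(*)$ \cite{GMR}, and for certain subgroups of products of the groups $\mathbb Z_p\wr\Sym_m$ \cite{MR}. Maslova and Revin \cite[Problems 1 and 2]{MR} asked for a criterion and for an effective algorithm in the case where $G$ is a simple symplectic group or a direct product of such groups. Here we give both, with no restriction on $G$.

A subgroup $H$ has the \emph{Frattini property} in $G$ if $L=KN_L(H)$ whenever $H\le K\unlhd L\le G$. Pronormal subgroups have this property. Peng \cite{Peng} proved the converse for solvable groups, and an example of Feldman \cite{Feld} shows that the converse is false in general.

By an \emph{$H$-chain} in $G$ we mean a sequence of subgroups
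$$
H\le K_1\unlhd L_1\le K_2\unlhd L_2\le\dots\le K_u\unlhd L_u\le G\qquad(u\ge0).
$$
Its \emph{weight} is $\prod_i|L_i:K_i|$. Let $z(H,G)$ be the largest weight of an $H$-chain in $G$. The chain $H\unlhd N_G(H)$ shows that $z(H,G)\ge|N_G(H):H|$.

Our main result is the following theorem.

\begin{theorem}\label{T1}
Let $H$ be a subgroup of odd index in a finite group $G$. The following conditions are equivalent:
\begin{itemize}
\item[$(1)$] $H$ is pronormal in $G$;
\item[$(2)$] $H$ has the Frattini property in $G$;
\item[$(3)$] $L=L'N_L(H)$ for every subgroup $L$ with $H\le L\le G$;
\item[$(4)$] $z(H,G)=|N_G(H):H|$.
\end{itemize}
More generally, they are equivalent whenever $G$ has a series of normal subgroups such that $|A:(H\cap A)B|$ is odd for every nonabelian factor $A/B$ of the series.
\end{theorem}

The last assertion contains Peng's theorem. In a solvable group, $z(H,G)$ is Carter's invariant $z_0(H)$ \cite{Carter}, and (4) may be viewed as a numerical form of Mann's criterion \cite{Mann}.

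Recall that $H$ is \emph{abnormal} in $G$ if $g\in\langle H,H^g\rangle$ for all $g\in G$.

\begin{corollary}\label{C1}
A subgroup of odd index in a finite group is abnormal if and only if every subgroup containing it is self-normalizing.
\end{corollary}

The number $z(H,G)$ can be computed along a chief series without listing the subgroups that contain $H$. This turns condition (4) into an efficient test.

\begin{theorem}\label{T2}
There is a deterministic polynomial-time algorithm which, given generators of a group $G\le\Sym_n$ and of a subgroup $H$ of odd index, computes $z(H,G)$ and decides whether $H$ is pronormal in $G$. If it is not, the algorithm returns an element $g\in G$ such that $H$ and $H^g$ are not conjugate in $\langle H,H^g\rangle$.
\end{theorem}

We also consider the following question from \cite[Problem 2]{Surv} and \cite[Problem B]{MR}.

\begin{problem}\label{P2}
Which direct products of nonabelian simple groups have property $(*)$?
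\end{problem}

Products of symplectic groups were treated in \cite{MR}. A short argument deals with arbitrary factors.

\begin{theorem}\label{T3}
Let $G=G_1\times\dots\times G_s$, where the $G_i$ are finite groups, and let $S\in\Syl_2(G)$.
\begin{itemize}
\item[$(1)$] A subgroup $H$ of odd index, with projections $H_i\le G_i$, is pronormal in $G$ if and only if each $H_i$ is pronormal in $G_i$ and $N_G(H)=\prod_iN_{G_i}(H_i)$.
\item[$(2)$] $G$ has property $(*)$ if and only if each $G_i$ has property $(*)$ and all subgroups of $N_G(S)/S$ are pronormal.
\end{itemize}
\end{theorem}

For two factors, one of them solvable, the criterion in (1) holds for all subgroups by a theorem of Brewster, Mart\'{\i}nez-Pastor and P\'erez-Ramos \cite{BMP}.

\begin{corollary}\label{C2}
Let $G_1,\dots,G_s$ be nonabelian simple groups and let $S_i\in\Syl_2(G_i)$. Their direct product has property $(*)$ if and only if
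\begin{itemize}
\item[$(1)$] each $G_i$ has property $(*)$, and
\item[$(2)$] if some $G_i$ is $J_1$ or ${}^2G_2(3^{2a+1})$ with $a\ge1$, then $7$ does not divide $|N_{G_j}(S_j):S_j|$ for any $j\ne i$.
\end{itemize}
\end{corollary}

\begin{remark}
Theorem \ref{T1} is false for subgroups of index prime to $3$; see Example \ref{E2}. Corollary \ref{C2} reduces Problem \ref{P2} to simple groups. We do not list the linear and unitary groups with property $(*)$, and no such list is needed below. The classification of finite simple groups enters through the quoted results.
\end{remark}

\section*{Auxiliary results}

We follow \cite{DH,GLS,KL} in notation. We write $H\prn G$ if $H$ is pronormal in $G$, and put $\nu(H,G)=|N_G(H):H|$. A \emph{maximal overgroup} of $H$ is a maximal subgroup of $G$ containing $H$. The number of ones in the binary expansion of $m$ is denoted by $b(m)$, and the odd part of $m$ by $m_{2'}$. The sign $\eps=\pm$ distinguishes linear from unitary groups and $E_6$ from ${}^2E_6$; in formulas it stands for $\pm1$. Conjugates in $\Aut(T)$ of field automorphisms of a group $T$ of Lie type are also called field automorphisms.

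The following facts are used without comment.
\begin{itemize}
\item Normal, maximal and Sylow subgroups are pronormal, and a subnormal pronormal subgroup is normal.
\item Pronormality is inherited by intermediate subgroups and by quotients. If $J_i\prn G_i$ for all $i$, then $\prod J_i\prn\prod G_i$.
\item If $Q\unlhd G$ and $Q\le H$, then passing to $G/Q$ changes neither $z(H,G)$, nor $\nu(H,G)$, nor whether $H$ is pronormal.
\end{itemize}

\begin{lemma}\label{easy}
For an arbitrary subgroup $H$ of $G$, the conditions of Theorem~\ref{T1} satisfy $(1)\Rightarrow(2)\Leftrightarrow(3)$ and $(2)\Rightarrow(4)$.
\end{lemma}

\begin{proof}
Let $H\le K\unlhd L$ and $g\in L$. Then $\langle H,H^g\rangle\le K$, so (1) gives $g\in KN_L(H)$. If (3) holds, apply it to $K\langle g\rangle$, whose derived subgroup lies in $K$; again $g\in KN_L(H)$. Condition (2) with $K=HL'$ gives (3).

Finally, (2) implies $|L_i:K_i|=|N_{L_i}(H):N_{K_i}(H)|$ for each step of an $H$-chain. These normalizers form an ascending sequence between $H$ and $N_G(H)$. Hence the weight of the chain divides $\nu(H,G)$.
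\end{proof}

\begin{lemma}[{\cite[I.6.4]{DH}}]\label{gasch}
Let $H\le G$ and $A\unlhd G$. Then $H\prn G$ if and only if $HA\prn G$ and $H\prn N_G(HA)$.
\end{lemma}

\begin{lemma}\label{mult}
Let $H\le G$, $A\unlhd G$ and $K=HA$. Then
\begin{itemize}
\item[$(1)$] $z(H,G)=z(H,K)\,z(K,G)$;
\item[$(2)$] $\nu(H,G)\le\nu(H,K)\,\nu(K,G)$;
\item[$(3)$] if equality holds in $(2)$, $H\prn K$ and $K\prn G$, then $H\prn G$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Concatenation of chains gives the inequality $\ge$. Conversely, take an $H$-chain in $G$. Multiplying its terms by $A$ gives a $K$-chain in $G$, and intersecting them with $K$ gives an $H$-chain in $K$. For a step $X\unlhd Y$ we have $X\cap K=H(X\cap A)$ and $Y\cap K=H(Y\cap A)$. Therefore
$$
|Y:X|=|YA:XA|\,|Y\cap A:X\cap A|=|YA:XA|\,|Y\cap K:X\cap K|.
$$

(2) We have $\nu(H,G)=\nu(H,K)\,|KN_G(H):K|$ and $KN_G(H)\le N_G(K)$.

(3) Equality in (2) means that $N_G(K)=N_G(H)K$. Thus every $N_G(K)$-conjugate of $H$ is a $K$-conjugate, and $H\prn N_G(K)$. Now apply Lemma \ref{gasch}.
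\end{proof}

\begin{lemma}\label{control}
Let $G=HA$ with $A\unlhd G$. Suppose that $J\le H\cap A$ and $J\prn A$, and put $U=\langle H,N_A(J)\rangle$. Then
\begin{itemize}
\item[$(1)$] $N_G(H)\le U$;
\item[$(2)$] $z(H,G)=z(H,U)$;
\item[$(3)$] if $H\prn U$, then $H\prn G$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{easy}, $J$ has the Frattini property in $A$.

(1) We have $N_G(H)=HN_A(H)$ and $J\le H\cap A\unlhd N_A(H)$. Hence $N_A(H)\le(H\cap A)N_A(J)\le U$.

(2) Let $H\le K\unlhd L\le G$. Then
$$
L=H(L\cap A)=H(K\cap A)N_{L\cap A}(J)=K(L\cap U).
$$
So intersecting an $H$-chain with $U$ preserves its weight.

(3) Every conjugate of $H$ has the form $H^a$ with $a\in A$. Choose $x\in\langle J,J^a\rangle\le\langle H,H^a\rangle$ with $J^{ax}=J$. Then $ax\in U$. Hence $H$ and $H^{ax}$ are conjugate in $\langle H,H^{ax}\rangle$, which lies in $\langle H,H^a\rangle$.
\end{proof}

Call $H$ \emph{$2$-full} in $G$ if $G$ has a series as in the last sentence of Theorem \ref{T1}. The series $1\le G$ shows that subgroups of odd index are $2$-full.

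\begin{lemma}\label{full}
Let $H$ be $2$-full in $G$. Then the series in the definition can be chosen to be a chief series. If $H\le L\le G$, then $H$ is $2$-full in $L$ and $L$ is $2$-full in $G$.
\end{lemma}

\begin{proof}
Suppose that $|A:(H\cap A)B|$ is odd, and let $X\unlhd G$ with $B\le X\le A$. Then $(H\cap A)X$ has odd index in $A$, and $(H\cap X)B=(H\cap A)B\cap X$ has odd index in $X$. So the condition is preserved under refinement. The index
$$
|L\cap A:(H\cap A)(L\cap B)|=|(L\cap A)B:(H\cap A)B|
$$
is also odd, so the intersections of the terms with $L$ form a suitable series for $H$ in $L$. The original series is suitable for $L$ in $G$.
\end{proof}

Two families of simple groups require separate attention.
\begin{itemize}
\item $\cS$ consists of the groups $PSp_{2m}(q)$ with $q\equiv\pm3\pmod 8$ and $m$ not a power of $2$.
\item $\cL$ consists of the groups $PSL_d^\eps(q)$ with $q$ odd and $d$ not a power of $2$, and the groups $E_6^\eps(q)$ with $q$ odd.
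\end{itemize}

\begin{lemma}[{\cite[Theorem]{KMR1}, \cite[Theorem 2]{KMR3}}]\label{known}
Every nonabelian simple group outside $\cS\cup\cL$ has property $(*)$.
\end{lemma}

\begin{lemma}[{\cite[Corollary]{Kond}}]\label{kond}
Let $T$ be a nonabelian simple group and $P\in\Syl_2(T)$.
\begin{itemize}
\item[$(1)$] If $T$ is $J_1$ or ${}^2G_2(3^{2a+1})$, $a\ge1$, then $N_T(P)/P$ is a Frobenius group of order $21$. Otherwise $N_T(P)/P$ is abelian.
\item[$(2)$] If $T=PSp_{2m}(q)$ and $q\equiv\pm3\pmod8$, then $|N_T(P):P|=3^{b(m)}$.
\item[$(3)$] If $T\in\cL$, then $N_T(P)=P\times C$, where $C$ is abelian of odd order. For $T=PSL_d^\eps(q)$ and $t=b(d)$, the group $C$ is generated by $t-1$ elements and has order $(q-\eps)_{2'}^{\,t-1}/(d,q-\eps)_{2'}$. For $T=E_6^\eps(q)$, it is cyclic of order $(q-\eps)_{2'}/(3,q-\eps)$.
\end{itemize}
\end{lemma}

The formula in (2) also holds for $Sp_{2m}(q)$ for all $m\ge1$, including $Sp_2(3)$.

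\begin{lemma}[{\cite[Theorem and Table 1]{LS}; see also \cite{Kan87}}]\label{LS}
Let $X$ be an almost simple group with socle $T\in\cS\cup\cL$, and let $Y$ be a maximal subgroup of odd index in $X$ with $T\not\le Y$. For classical $T$, let $V$ be the natural module. One of the following holds.
\begin{itemize}
\item[$(a)$] $Y\cap T=C_T(\sigma)$ for a field automorphism $\sigma$ of odd prime order.
\item[$(b)$] $Y\cap T$ is the stabilizer of a subspace of $V$, nondegenerate in the symplectic and unitary cases; or $T=PSL_d(q)$ and $Y\cap T$ is the common stabilizer of two subspaces.
\item[$(c)$] $Y\cap T$ is the stabilizer of a direct decomposition of $V$ into subspaces of equal dimension, orthogonal in the symplectic and unitary cases.
\item[$(d)$] $T=PSU_3(5)$ and $Y\cap T\cong M_{10}$.
\item[$(e)$] $T=E_6(q)$ and $Y\cap T$ is a parabolic subgroup of type $D_5$.
\item[$(f)$] $T=E_6^\eps(q)$, and $Y\cap T$ has a normal subgroup which is $Spin_{10}^\eps(q)$, $Spin_8^+(q)$, or a torus of order $(q-\eps)^6/(3,q-\eps)$.
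\end{itemize}
\end{lemma}

In the next two lemmas, $X$, $T$ and $Y$ are as in Lemma \ref{LS}, and $P$ is a Sylow $2$-subgroup of $T$ contained in $Y$.

\begin{lemma}\label{symp}
If $T\in\cS$, then $N_T(P)\le Y$.
\end{lemma}

\begin{proof}
Let $\widehat Y$ be the preimage of $Y\cap T$ in $Sp_{2m}(q)$. By Lemma \ref{kond}(2), it suffices to show that a Sylow $2$-subgroup of $\widehat Y$ has index at least $3^{b(m)}$ in its normalizer in $\widehat Y$.

In case (a), $\widehat Y\cong Sp_{2m}(q_0)$, where $q$ is an odd power of $q_0$. Then $q_0\equiv q\pmod 8$, and the index is $3^{b(m)}$.

In case (b), $\widehat Y\cong Sp_{2a}(q)\times Sp_{2(m-a)}(q)$. The index is $3^{b(a)+b(m-a)}\ge3^{b(m)}$.

In case (c), $\widehat Y\cong Sp_{2a}(q)\wr\Sym_c$ with $m=ac$. A Sylow $2$-subgroup has the form $R\wr Q$, where $Q\in\Syl_2(\Sym_c)$ has $b(c)$ orbits. It is normalized by all elements of $N_{Sp_{2a}(q)}(R)^c$ that are constant on the orbits of $Q$. So the index is at least $3^{b(a)b(c)}\ge3^{b(m)}$.
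\end{proof}

\begin{lemma}\label{lin}
Let $T\in\cL$, write $N_T(P)=P\times C$, and put $I=\Inndiag(T)$. Then
\begin{itemize}
\item[$(1)$] $C_I(P)$ centralizes $C$;
\item[$(2)$] if $N_T(P)\not\le Y$, then case $(a)$ of Lemma \ref{LS} holds.
\end{itemize}
\end{lemma}

\begin{proof}
If $O_2(Y\cap T)\neq1$, then $Y$ is the normalizer in $X$ of this subgroup of $P$, and so $C\le Y$. This observation settles case (f). In case (d) we have $C=1$.

\smallskip
\emph{Case $T=PSL_d^\eps(q)$.} Let $\widehat P$ be the Sylow $2$-subgroup of $SL_d^\eps(q)$ that maps onto $P$. By \cite{CF}, there is a decomposition $V=V_1\oplus\dots\oplus V_t$ into $\widehat P$-invariant subspaces whose dimensions are the distinct powers of $2$ in the binary expansion of $d$. It is orthogonal if $\eps=-$.

Consider the elements of odd order in $SL_d^\eps(q)$ that act as a scalar on each $V_i$. They form a group of order $(q-\eps)_{2'}^{t-1}$ which centralizes $\widehat P$ and contains exactly $(d,q-\eps)_{2'}$ scalar matrices. By Lemma \ref{kond}(3), its image in $T$ is $C$.

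If $\dim V_i>1$, let $\tau_i$ act as $-1$ on $V_i$ and as $1$ on the other summands. This involution has determinant $1$ and centralizes $\widehat P$, so $\tau_i\in\widehat P$. The common eigenspaces of the $\tau_i$ are exactly $V_1,\dots,V_t$. The two eigenspaces of each $\tau_i$ have different dimensions, because $d$ is not a power of $2$.

Suppose that the image of $x\in GL_d^\eps(q)$ centralizes $P$. Then $\tau_i^x=\pm\tau_i$, and comparison of eigenspaces gives $\tau_i^x=\tau_i$. Hence $x$ preserves each $V_j$, which proves (1).

A subspace invariant under all the $\tau_i$ is the sum of its intersections with the $V_j$, so it is $C$-invariant. Thus $C\le Y$ in case (b). The same argument applies in case (c) with two summands: an involution that interchanges them has eigenspaces of equal dimension, so every $\tau_i$ preserves both. If there are at least three summands, the elements of determinant $1$ acting as $\pm1$ on each of them give a nontrivial normal $2$-subgroup of $Y\cap T$. Again $C\le Y$.

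\smallskip
\emph{Case $T=E_6^\eps(q)$.} We use \cite[Table 4.5.1]{GLS} and \cite[Lemma 11]{KMR5}. The group $Z(P)$ contains a unique involution $\tau$, and $C_I(\tau)$ is the group of rational points of a connected Levi subgroup of type $D_5$ in the adjoint algebraic group. The center of $C_I(\tau)$ contains a cyclic group of order $q-\eps$. Its elements of odd order that lie in $T$ centralize $P$, and there are at least $(q-\eps)_{2'}/(3,q-\eps)$ of them. So they form $C$. Since $C_I(P)\le C_I(\tau)$, we obtain (1).

In case (e), $P$ lies in a Levi complement of $Y\cap T$. This complement is the centralizer in $T$ of its central involution. The involution lies in $Z(P)$, so $C\le Y$.
\end{proof}

The last two lemmas concern the following situation.

\medskip
\noindent\textbf{Hypothesis (A).} $A=T_1\times\dots\times T_k$ is a nonabelian minimal normal subgroup of $G$, with simple factors $T_i\cong T$. The subgroup $H$ is proper, $G=HA$, and $H$ contains a Sylow $2$-subgroup $P=P_1\times\dots\times P_k$ of $A$.
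\medskip

Under this hypothesis $H=(H\cap A)N_H(P)$, so $N_H(P)$ permutes the $T_i$ transitively. For a maximal overgroup $M$ of $H$ we write $M_i=M\cap T_i$. The next lemma is a standard fact on product actions; we include the proof.

\begin{lemma}\label{product}
Assume Hypothesis {\rm(A)}, and let $M$ be a maximal overgroup of $H$. Let $X$ be the almost simple group induced on $T_1$ by $N_G(T_1)$. Then
\begin{itemize}
\item[$(1)$] $M\cap A=M_1\times\dots\times M_k$ and $M=N_G(M\cap A)$;
\item[$(2)$] $M_1=Y\cap T_1$ for a maximal subgroup $Y$ of odd index in $X$ with $T_1\not\le Y$;
\item[$(3)$] $\langle H,N_{M\cap A}(P)\rangle=\langle H,N_{M_1}(P_1)\rangle$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $D$ be the projection of $M\cap A$ to $T_1$. It normalizes $M_1$, and $M_1\ge P_1\neq1$. If $D=T_1$, then $T_1\le M$ and hence $A\le M$, which is impossible. So $D<T_1$.

Let $B_1$ be any proper subgroup of $T_1$ that contains $D$ and is normalized by $N_M(T_1)$. Its $M$-conjugates generate an $M$-invariant direct product $B=B_1\times\dots\times B_k$ with $M\cap A\le B<A$. Since $MB\cap A=B$, the maximality of $M$ gives $B=M\cap A$, and so $B_1=M_1$.

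Taking $B_1=D$ proves the first assertion of (1). The second holds because $M\cap A$ is not normal in $G$.

Let $Y_0$ be the image of $N_M(T_1)$ in $X$. Then $X=Y_0T_1$, and $Y_0\ne X$ because $Y_0$ normalizes $M_1$. Choose a maximal subgroup $Y\ge Y_0$ of $X$. Then $T_1\not\le Y$, and we may take $B_1=Y\cap T_1$. Since $|X:Y|=|T_1:M_1|$, this proves (2).

Finally, $N_{M\cap A}(P)$ is the product of the groups $N_{M_i}(P_i)$, and these are conjugate under $N_H(P)$. This gives (3).
\end{proof}

The following lemma is the main step. Part (1) is close to the reduction for extensions in \cite{GMR}. The proof of part (3) develops a commutator argument used for $E_6^\eps(q)$ in \cite{KMR5}.

\begin{lemma}\label{key}
Assume Hypothesis {\rm(A)}.
\begin{itemize}
\item[$(1)$] If $T\notin\cS\cup\cL$, then $J=O^{2'}(H\cap A)$ is pronormal in $A$, and $\langle H,N_A(J)\rangle\ne G$.
\item[$(2)$] If $T\in\cS$, then $\langle H,N_A(P)\rangle\neq G$.
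\item[$(3)$] Let $T\in\cL$ and $\langle H,N_A(P)\rangle=G$. Then for every maximal overgroup $M$ of $H$ we have $M_1=C_{T_1}(\sigma)$, where $\sigma$ is a field automorphism of odd prime order $r$. For each $r$ there is at most one such $M$. In particular, distinct maximal overgroups of $H$ are not conjugate in $G$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The group $J$ is generated by the $(H\cap A)$-conjugates of $P$. Hence $J=J_1\times\dots\times J_k$, where $J_i\le T_i$ is generated by the $(H\cap A)$-conjugates of $P_i$. By Lemma \ref{known}, $J_i\prn T_i$, and so $J\prn A$. Since $H$ normalizes $J$ and $1<J<A$, we have $\langle H,N_A(J)\rangle\le N_G(J)<G$.

(2) Let $M$ be a maximal overgroup of $H$. By Lemmas \ref{product}(2) and \ref{symp}, $N_{T_1}(P_1)\le M$. Conjugating by $N_H(P)$, we get $N_A(P)\le M$.

(3) Now no maximal overgroup $M$ contains $N_{T_1}(P_1)$, since it would then contain $N_A(P)$. So $M_1=C_{T_1}(\sigma)$ by Lemmas \ref{product}(2) and \ref{lin}(2).

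Suppose that $M^*$ is a maximal overgroup with $M_1^*=C_{T_1}(\sigma^*)$, where $\sigma^*$ is a field automorphism of the same order $r$. Identify $A$ with its group of inner automorphisms, and let $G$ act on $\Aut(A)$ by conjugation. Put
$$
R=\big\langle C_{\Aut(A)}(M\cap A),\ C_{\Aut(A)}(M^*\cap A)\big\rangle,\qquad
E=R\cap\prod_{i=1}^k\Inndiag(T_i).
$$
Both groups are $H$-invariant and centralize $P$. By Lemma \ref{lin}(1), $E$ is centralized by $N_A(P)$. Since $G=\langle H,N_A(P)\rangle$, the group $E$ is $G$-invariant.

Thus $E\cap A$ is normal in $G$. It centralizes $P$, so it differs from $A$ and is therefore trivial. Now $[E,A]\le E\cap A=1$, whence $E=1$.

Extend $\sigma$ and $\sigma^*$ to $A$ by letting them act trivially on $T_2,\dots,T_k$. They lie in $R$. As $E=1$, the group $\langle\sigma,\sigma^*\rangle$ embeds in $\Aut(T_1)/\Inndiag(T_1)$. This quotient is cyclic or the direct product of a cyclic group and a group of order $2$ \cite[Theorem 2.5.12]{GLS}, so it has only one subgroup of order $r$. Hence $\langle\sigma\rangle=\langle\sigma^*\rangle$ and $M_1=M_1^*$. Conjugating by $H$ gives $M\cap A=M^*\cap A$, and $M=M^*$ by Lemma \ref{product}(1).

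Finally, $G=MA$, so any conjugate of $M$ is $M^a$ for some $a\in A$. Its intersection with $T_1$ is the centralizer of a conjugate of $\sigma$. If it contains $H$, it therefore equals $M$.
\end{proof}

\section*{Proof of Theorem 1}

Let $H$ be $2$-full in $G$. By Lemma \ref{easy}, it remains to prove that $z(H,G)=\nu(H,G)$ implies $H\prn G$. We use induction on $|G:H|$ and may assume that $H\neq G$. By Lemma \ref{full}, all the pairs to which we apply induction are $2$-full.

First we note that
\begin{equation}\label{ind}
\text{if } N_G(H)\le U<G, \text{ then } H\prn U.
\end{equation}
Indeed, $\nu(H,U)\le z(H,U)\le z(H,G)=\nu(H,G)=\nu(H,U)$, so the inductive hypothesis applies.

Take a chief series as in Lemma \ref{full}. Let $A$ be its first term not contained in $H$. After factoring out the preceding term, we may assume that $A$ is a minimal normal subgroup of $G$ and that either $A$ is abelian or $|A:H\cap A|$ is odd. Put $K=HA$. There are three possibilities.

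\medskip
\emph{Case $(1)$: $K<G$.} By Lemma \ref{mult},
$$
z(H,G)=z(H,K)\,z(K,G)\ge\nu(H,K)\,\nu(K,G)\ge\nu(H,G).
$$
Both inequalities must be equalities. In particular, $z(H,K)=\nu(H,K)$ and $z(K,G)=\nu(K,G)$. By induction, $H\prn K$ and $K\prn G$. Lemma \ref{mult}(3) gives $H\prn G$.

\medskip
\emph{Case $(2)$: $K=G$ and $A$ is abelian.} If $H\le L\le G$, then $L=H(L\cap A)$ and $L\cap A\unlhd G$. Hence $H$ is maximal in $G$, and so it is pronormal.

\medskip
\emph{Case $(3)$: $K=G$ and $A$ is nonabelian.} Now Hypothesis (A) holds.

Suppose that $U=\langle H,N_A(J)\rangle\ne G$ for some $J\le H\cap A$ that is pronormal in $A$. By Lemma \ref{control}(1) and (\ref{ind}), $H\prn U$. Then $H\prn G$ by Lemma \ref{control}(3).

If there is no such $J$, then $\langle H,N_A(P)\rangle=G$, and $T\in\cL$ by parts (1) and (2) of Lemma \ref{key}. So Lemma \ref{key}(3) applies. Every maximal overgroup $M$ of $H$ is self-normalizing by Lemma \ref{product}(1). Consequently,
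\begin{equation}\label{uniq}
\text{if } g\in G \text{ and } H^g\le M, \text{ then } g\in M,
\end{equation}
because $M$ and $M^{g^{-1}}$ are conjugate maximal overgroups of $H$. In particular $N_G(H)\le M$, and $H\prn M$ by (\ref{ind}).

Let $g\in G$. If $\langle H,H^g\rangle=G$, then $H$ and $H^g$ are conjugate in this group. Otherwise $\langle H,H^g\rangle$ lies in a maximal overgroup $M$ of $H$. Then $g\in M$ by (\ref{uniq}), and $H\prn M$ shows that $H$ and $H^g$ are conjugate in $\langle H,H^g\rangle$. Thus $H\prn G$. \qed

\begin{proof}[Proof of Corollary \ref{C1}]
A subgroup is abnormal exactly when it is pronormal and self-normalizing, and every subgroup containing an abnormal subgroup is self-normalizing. Conversely, if all subgroups containing $H$ are self-normalizing, then $z(H,G)=\nu(H,G)=1$. Now apply Theorem \ref{T1}.
\end{proof}

\begin{example}\label{E1}
Let $G=V\rtimes H$ with $V$ abelian, so that $H$ is $2$-full. By Lemma \ref{mult}(1), $z(H,G)$ is the product of the orders of the trivial $H$-composition factors of $V$. Also $\nu(H,G)=|C_V(H)|$. Hence $H\prn G$ if and only if $V/C_V(H)$ has no trivial $H$-composition factor. This is another form of the criterion in \cite{KMR2}.

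For $H=\Sym_m$ and $G=\mathbb Z_3\wr\Sym_m$ we have $\nu(H,G)=3$. The value of $z(H,G)$ is $9$ if $3$ divides $m$, and $3$ otherwise. This discrepancy underlies the symplectic counterexamples of \cite{KMR2,KMR3}.
\end{example}

\begin{example}\label{E2}
This example is modelled on \cite{Feld}. The simple group $G=SL_3(11)$ has order $2^4\cdot3\cdot5^2\cdot7\cdot11^3\cdot19$. Its irreducible maximal subgroups are $10^2{:}\Sym_3$, $133{:}3$, $PGL_2(11)$ and $PSL_2(7)$ \cite{Atlas}. Let $H$ and $H^*$ be nonconjugate subgroups $\Sym_4$ of one subgroup $PSL_2(7)$. Then $|G:H|$ is prime to $3$.

The group $\Sym_4$ has only one faithful representation of degree $3$ and determinant $1$ over $\mathbb F_{11}$, and it is absolutely irreducible. As $GL_3(11)=Z(GL_3(11))\times G$, the subgroups $H$ and $H^*$ are conjugate in $G$. They are not conjugate in $\langle H,H^*\rangle=PSL_2(7)$, so $H$ is not pronormal.

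On the other hand, $N_G(H)=HC_G(H)=H$. Any subgroup $\Sym_4$ of $10^2{:}\Sym_3$, $PGL_2(11)$ or $PSL_2(7)$ is maximal in that group. So every subgroup strictly between $H$ and $G$ is maximal in $G$, and all subgroups containing $H$ are self-normalizing. Thus $H$ satisfies conditions (2)--(4) of Theorem \ref{T1}.
\end{example}

\section*{Proof of Theorem 2}

We use the following polynomial-time algorithms for permutation groups.
\begin{itemize}
\item Orders, membership, normal closures, intersections with normal subgroups, and chief and composition series through a given normal subgroup \cite{KanL}.
\item Sylow subgroups and their normalizers \cite{Kan85,Kan90}.
\item The normalizer $N_W(H)$, where $W$ is solvable and $H$ is an arbitrary subgroup of $\Sym_n$ \cite{LM}.
\end{itemize}
If $|G:H|$ is odd and $S\in\Syl_2(H)$, then $W=N_G(S)$ is solvable by the Feit--Thompson theorem, and $N_G(H)=HN_W(H)$ by the Frattini argument. So normalizers of subgroups of odd index can be computed in polynomial time.

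It now suffices to construct an $H$-chain of largest weight. Indeed, Theorem \ref{T1} then decides pronormality. If the weight exceeds $\nu(H,G)$, the proof of Lemma \ref{easy} shows that $L_i\ne K_iN_{L_i}(H)$ for some step of the chain. Choose a generator $g$ of $L_i$ outside $K_iN_{L_i}(H)$. Then $H$ and $H^g$ lie in $K_i$ and are not conjugate there, so $g$ is the required element.

\medskip
\noindent\emph{The procedure.} We define $\mathsf Z(H,G)$ recursively. If $H=G$, it returns the empty chain. Otherwise it finds a chief factor $A/Q$ of $G$ with $Q\le H$ and $A\not\le H$. To simplify notation we describe the rest modulo $Q$. In the computation every subgroup is stored as its full preimage, and Sylow normalizers in a quotient are obtained as images of Sylow normalizers.

\medskip
\emph{Case $(1)$: $K=HA<G$.} Return the concatenation of $\mathsf Z(H,K)$ and $\mathsf Z(K,G)$. This is correct by Lemma \ref{mult}(1).

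\medskip
\emph{Case $(2)$: $HA=G$ and $A$ is abelian.} Here $H$ is maximal. Return the chain $H\unlhd G$ if $H$ is normal, and the empty chain otherwise.

\medskip
In the remaining cases Hypothesis (A) holds. A point stabilizer chain of the preimage of $T_1$ shows that $T$ has a proper subgroup of index at most $n$. By \cite[Table 5.2.A]{KL}, this gives $q^{d-1}\le n$ if $T=PSL_d^\eps(q)\in\cL$. If $T=E_6^\eps(q)$, its section $PSL_3(q)$ gives $q^2\le n$. The groups in $\cL$ are determined among simple groups by their orders \cite{KLST}. So we can test in polynomial time whether $T\in\cL$.

\medskip
\emph{Case $(3)$: $\langle H,N_A(P)\rangle\ne G$ or $T\notin\cL$.} If $\langle H,N_A(P)\rangle\neq G$, let $U$ be this subgroup. Otherwise $T\notin\cS\cup\cL$ by Lemma \ref{key}(2), and we put $U=\langle H,N_A(O^{2'}(H\cap A))\rangle$, which is proper by Lemma \ref{key}(1). Return $\mathsf Z(H,U)$. This is correct by Lemma \ref{control}(2).

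\medskip
\emph{Case $(4)$: $\langle H,N_A(P)\rangle=G$ and $T\in\cL$.} Write $N_{T_1}(P_1)=P_1\times C$ and list all subgroups $D$ of $C$. For $E_6^\eps(q)$, the group $C$ is cyclic of order at most $n$. For $PSL_d^\eps(q)$, every subgroup of $C$ is generated by $t-1$ elements, where $t=b(d)$. Since $(t-1)^2\le2^t-2\le d-1$, the number of $(t-1)$-tuples of elements of $C$ is at most
$$
(q+1)^{(t-1)^2}\le(q+1)^{d-1}\le n^2 .
$$
So the list can be made in polynomial time.

Let $\mathcal U$ consist of those proper subgroups of the form $\langle H,D\rangle$ that are maximal among them under inclusion. Call $\mathsf Z(H,U)$ for each $U\in\mathcal U$, and return the heaviest chain obtained.

To justify this step, put $U_M=\langle H,N_{M_1}(P_1)\rangle$ for each maximal overgroup $M$ of $H$. This is a proper subgroup of the form $\langle H,D\rangle$, and it contains every such subgroup that lies in $M$. Hence each member of $\mathcal U$ equals some $U_M$, and each $U_M$ lies in a member of $\mathcal U$.

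The normal closure of $H$ contains $A$, so it equals $G$. Therefore every $H$-chain, after its trivial steps are deleted, lies in some $M$. By Lemma \ref{product}(3) and Lemma \ref{control}(2), applied to $M=H(M\cap A)$ with $J=P$, we have $z(H,M)=z(H,U_M)$. It follows that
$$
z(H,G)=\max_{U\in\mathcal U}z(H,U).
$$

\medskip
\noindent\emph{The running time.} Each call takes polynomial time apart from its recursive calls. Put $\ell=\log_3|G:H|$. We show by induction on $|G:H|$ that $\mathsf Z(H,G)$ involves at most $\ell^2$ calls whose two arguments are different. Note that $\ell\ge1$ if $H\ne G$, since the index is odd. This settles Case (2).

In Case (1), $\ell=\ell_1+\ell_2$ with $\ell_1,\ell_2\ge1$, and $1+\ell_1^2+\ell_2^2\le\ell^2$. In Case (3) the number of calls is at most $1+(\ell-1)^2\le\ell^2$.

Consider Case (4). Let $\delta=d^2-1$ for $T=PSL_d^\eps(q)$, and $\delta=78$ for $T=E_6^\eps(q)$. Let $M$ be a maximal overgroup, with associated prime $r$ as in Lemma \ref{key}(3). Then $M_1$ embeds in the group of inner-diagonal automorphisms of the group of the same type with parameter $q^{1/r}$. The order formulas give $|M_1|\le q^{\delta/r}$ and $|T|\ge q^{\delta-2}$. As $\delta\ge8$, we get $|M_1|\le|T|^{4/(3r)}$.

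Moreover, $|M:H|\le|M_1|^k$ and $|G:M|=|T:M_1|^k$. Therefore $\ell\ge2$ and
$$
\frac{\log_3|U_M:H|}{\ell}\le\frac{\log|M:H|}{\log|M:H|+\log|G:M|}\le\frac{\log|M_1|}{\log|T|}\le\frac4{3r}.
$$
By Lemma \ref{key}(3), different members of $\mathcal U$ correspond to different odd primes $r$. So the number of calls is at most
$$
1+\frac{16}{9}\,\ell^2\sum_{r\ge3\text{ odd}}\frac1{r^2}
=1+\frac{16}9\Big(\frac{\pi^2}8-1\Big)\ell^2<1+\frac{\ell^2}2\le\ell^2 .
$$
Since $\ell\le n\log_3n$, the total running time is polynomial. \qed

\section*{Proof of Theorem 3}

(1) Put $N=\prod_iN_{G_i}(H_i)$, so that $N_G(H)\le N$. Apply Lemma \ref{gasch} with $A=\prod_{j\neq i}G_j$. It shows that $H\prn G$ if and only if $H_i\prn G_i$ and $H$ is pronormal in the product obtained by replacing $G_i$ with $N_{G_i}(H_i)$. After doing this for each $i$ in turn, it remains to prove that $H\prn N$ implies $H\unlhd N$.

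Suppose that $H\prn N$, and fix $i$. The group $W=H_i/(H\cap G_i)$ has odd order, so it is solvable. Since $H$ acts on $H_i$ by inner automorphisms, $HH_i'\unlhd HH_i$. The Frattini property then gives $H_i=H_i'N_{H_i}(H)$.

An element of $H_i$ normalizes $H$ exactly when its image in $W$ is central. Hence $W=W'Z(W)$, so $W'=W''$ and $W$ is abelian. Thus $H_i$ normalizes $H$. It follows that $H\unlhd\prod_iH_i\unlhd N$. Being subnormal and pronormal, $H$ is normal in $N$.

\medskip
(2) Property $(*)$ passes to quotients and to subgroups of odd index, so the conditions are necessary.

Conversely, assume that they hold, and let $S\le H\le G$. The group $J=O^{2'}(H)$ is generated by the $H$-conjugates of $S=\prod_i(S\cap G_i)$. So it is a direct product of subgroups of odd index in the $G_i$, and $J\prn G$.

By the Frattini argument, $N_G(J)/J$ is a section of $N_G(S)/S$. Hence all its subgroups are pronormal, and $H\prn N_G(J)$. Lemma \ref{control}(3) with $A=G$ gives $H\prn G$. \qed

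\begin{proof}[Proof of Corollary \ref{C2}]
Put $W_j=N_{G_j}(S_j)/S_j$ and $W=\prod_jW_j$. By Theorem \ref{T3}(2), we must show that condition (2) holds exactly when all subgroups of $W$ are pronormal. By Lemma \ref{kond}(1), either $W$ is abelian and there is nothing to prove, or some $W_i$ is a Frobenius group of order $21$. In the latter case $W$ has a normal Sylow $7$-subgroup $O$.

Suppose that $7$ divides $|W_j|$ for some $j\ne i$. Choose $x\in W_i$ and $y\in W_j$ of order $7$. Then $\langle xy\rangle\le O$ is subnormal in $W$ but is not normalized by $W_i$. So it is not pronormal.

Otherwise $|O|=7$ and $W/O$ is abelian. A subgroup $D$ of $W$ either contains $O$ and is normal, or is a Hall $7'$-subgroup of the solvable normal subgroup $DO$. In both cases $D\prn W$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{VR} E.~P.~Vdovin, D.~O.~Revin, Pronormality of Hall subgroups in finite simple groups, Sib. Math. J. 53 (2012), 419--430.

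\bibitem{KMR1} A.~S.~Kondrat'ev, N.~V.~Maslova, D.~O.~Revin, On the pronormality of subgroups of odd index in finite simple groups, Sib. Math. J. 56 (2015), 1101--1107.

\bibitem{KMR3} A.~S.~Kondrat'ev, N.~V.~Maslova, D.~O.~Revin, On the pronormality of subgroups of odd index in finite simple symplectic groups, Sib. Math. J. 58 (2017), 467--475; arXiv:1610.01067.

\bibitem{KMR2} A.~S.~Kondrat'ev, N.~V.~Maslova, D.~O.~Revin, A pronormality criterion for supplements to abelian normal subgroups, Tr. Inst. Mat. Mekh. UrO RAN 22 (2016), no.~1, 153--158.

\bibitem{KMR4} A.~S.~Kondrat'ev, N.~V.~Maslova, D.~O.~Revin, On pronormal subgroups in finite simple groups, Dokl. Math. 98 (2018), 405--408.

\bibitem{KMR5} A.~S.~Kondrat'ev, N.~V.~Maslova, D.~O.~Revin, Finite simple exceptional groups of Lie type in which all subgroups of odd index are pronormal, J. Group Theory 23 (2020); arXiv:1910.02524.

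\bibitem{GMR2} W.~Guo, N.~V.~Maslova, D.~O.~Revin, Nonpronormal subgroups of odd index in finite simple linear and unitary groups, Proc. Steklov Inst. Math. 325 (2024), Suppl.~1, S114--S122.

\bibitem{Surv} A.~S.~Kondrat'ev, N.~V.~Maslova, D.~O.~Revin, On the pronormality of subgroups of odd index in finite simple groups, in: Groups St Andrews 2017 in Birmingham, Cambridge Univ. Press, 2019; arXiv:1807.00384.

\bibitem{MR} N.~V.~Maslova, D.~O.~Revin, On the pronormality of subgroups of odd index in some direct products of finite groups, arXiv:2003.09479.

\bibitem{GMR} W.~Guo, N.~V.~Maslova, D.~O.~Revin, On the pronormality of subgroups of odd index in some extensions of finite groups, Sib. Math. J. 59 (2018), 610--622.

\bibitem{Peng} T.~A.~Peng, Pronormality in finite groups, J. London Math. Soc. (2) 3 (1971), 301--306.

\bibitem{Feld} A.~Feldman, A non-abnormal subgroup contained only in self-normalising subgroups in a finite group, Arch. Math. 70 (1998), 9--10.

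\bibitem{Carter} R.~W.~Carter, Nilpotent self-normalizing subgroups and system normalizers, Proc. London Math. Soc. (3) 12 (1962), 535--563.

\bibitem{Mann} A.~Mann, A criterion for pronormality, J. London Math. Soc. 44 (1969), 175--176.

\bibitem{BMP} B.~Brewster, A.~Mart\'{\i}nez-Pastor, M.~D.~P\'erez-Ramos, Pronormal subgroups of a direct product of groups, J. Algebra 321 (2009), 1734--1745.

\bibitem{DH} K.~Doerk, T.~Hawkes, Finite Soluble Groups, de Gruyter, 1992.

\bibitem{GLS} D.~Gorenstein, R.~Lyons, R.~Solomon, The Classification of the Finite Simple Groups, Number 3, Amer. Math. Soc., 1998.

\bibitem{KL} P.~Kleidman, M.~Liebeck, The Subgroup Structure of the Finite Classical Groups, Cambridge Univ. Press, 1990.

\bibitem{Kond} A.~S.~Kondrat'ev, Normalizers of the Sylow 2-subgroups in finite simple groups, Math. Notes 78 (2005), 338--346.

\bibitem{LS} M.~W.~Liebeck, J.~Saxl, The primitive permutation groups of odd degree, J. London Math. Soc. (2) 31 (1985), 250--264.

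\bibitem{Kan87} W.~M.~Kantor, Primitive permutation groups of odd degree, and an application to finite projective planes, J. Algebra 106 (1987), 15--45.

\bibitem{CF} R.~Carter, P.~Fong, The Sylow 2-subgroups of the finite classical groups, J. Algebra 1 (1964), 139--151.

\bibitem{Atlas} J.~H.~Conway, R.~T.~Curtis, S.~P.~Norton, R.~A.~Parker, R.~A.~Wilson, Atlas of Finite Groups, Clarendon Press, 1985.

\bibitem{KanL} W.~M.~Kantor, E.~M.~Luks, Computing in quotient groups, Proc. 22nd ACM Symposium on Theory of Computing, 1990, 524--534.

\bibitem{Kan85} W.~M.~Kantor, Sylow's theorem in polynomial time, J. Comput. System Sci. 30 (1985), 359--394.

\bibitem{Kan90} W.~M.~Kantor, Finding Sylow normalizers in polynomial time, J. Algorithms 11 (1990), 523--563.

\bibitem{LM} E.~M.~Luks, T.~Miyazaki, Polynomial-time normalizers, Discrete Math. Theor. Comput. Sci. 13 (2011), no.~4, 61--96.

\bibitem{KLST} W.~Kimmerle, R.~Lyons, R.~Sandling, D.~N.~Teague, Composition factors from the group ring and Artin's theorem on orders of simple groups, Proc. London Math. Soc. (3) 60 (1990), 89--122.

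\end{thebibliography}
\end{document}
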